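\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Ol}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\f}{\varphi}
\newcommand{\proj}{\mathbb P}
\newcommand{\quadr}{\mathbb Q}
\newcommand{\pu}{{\mathbb P^1}}
\newcommand{\pd}{{\mathbb P^2}}
\newcommand{\pt}{{\mathbb P^3}}
\newcommand{\oR}{{\overline R}}
\DeclareMathOperator{\loc}{Locus}
\DeclareMathOperator{\cone}{NE}
\DeclareMathOperator{\pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short classification of ruled Fano fivefolds of index two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of ruled Fano fivefolds of index two, which is due to Novelli and Occhetta and was completed by Kanemitsu. The proof follows one extremal ray, on which the relative anticanonical divisor is negative, and uses no classification of Fano bundles.
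\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a {\sf Fano manifold}, that is, a complex projective manifold with $-K_X$ ample, and let $\rho_X$ be its Picard number. The greatest integer dividing $-K_X$ in $\pic(X)$ is the {\sf index} of $X$. The manifolds of index at least $\dim X-2$ are the projective spaces, the quadrics, and the {\sf del Pezzo} and {\sf Mukai} manifolds \cite{KO}, \cite{Fu}, \cite{Mu}. In dimension five the next value of the index is two, and Novelli and Occhetta \cite{NO} classified the {\sf ruled Fano fivefolds of index two}. These are the triples $(X,Y,\E)$ where $\E$ is a rank two vector bundle on a smooth fourfold $Y$ and $X=\proj_Y(\E)$ is Fano of index two.

For $\rho_X\ge 3$ their proof draws on the study of Fano fivefolds in \cite{ACO} and \cite{CO}. It also uses the classifications of Fano threefolds, of Fano blow ups along points and curves, and of Fano bundles on $\pd$, $\pt$, $\quadr^3$ and $\proj^4$. For $\rho_X=2$ they restrict $\E$ to a hyperplane section, and they leave open whether $Y$ can have index one. Kanemitsu \cite{Ka} observed that the restriction step needs further justification, and gave an independent proof for $\rho_X=2$ which also excludes index one. That proof uses Miyaoka's characterization of quadrics \cite{Mi}, the classification of Fano bundles on $\proj^4$ and $\quadr^4$ \cite{APW}, and that of manifolds with two $\pu$-bundle structures \cite{Wa}.

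The proof given here needs none of these results. Apart from the theory of surfaces, the only classifications it quotes are the Kobayashi--Ochiai theorem, the bound on the degree of a del Pezzo fourfold, and the list of uniform bundles of rank at most three on $\pd$.

\smallskip
Section \ref{back} states the results we quote. In sections \ref{ruled} and \ref{recprod} we show that, unless $X=\pu\times Y$, the divisor $-K_{X/Y}$ is negative on some extremal ray, and we describe the contraction of this ray. For $\rho_X\ge3$ the ray either exhibits $X$ as a fiber product or makes $Y$ a $\pd$-bundle. In sections \ref{base} and \ref{proof3} this gives the first theorem, for all Picard numbers at once.

\begin{theorem}\label{rho3}
Let $(X,Y,\E)$ be a ruled Fano fivefold of index two with $\rho_X\ge3$. Then either $X\simeq\pu\times Y'$, where $Y'$ is a Fano fourfold of index two and Picard number $\rho_X-1$, or $X$ is
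\begin{enumerate}
\item $Bl_o(\proj^4)\times_\pt Bl_o(\proj^4)$, with $o$ a point;
\item the blow up of $Bl_o(\proj^5)$ along the strict transform of a plane through $o$;
\item the blow up of $\proj^5$ along two disjoint planes;
\item the blow up of the vertex of the cone in $\proj^9$ over $\pd\times\pd\subset\proj^8$; or
\item the blow up of a general divisor of type $(1,1)$ in $\pd\times\proj^4$ along a two dimensional fiber of its projection to $\proj^4$.
\end{enumerate}
Up to a twist of $\E$, the pair $(Y,\E)$ is then, in the same order,
\begin{enumerate}
\item $(Bl_o(\proj^4),\ \Ol(2H+E)\oplus\Ol(3H+E))$, with $H$ the pullback of $\Ol_\pt(1)$;
\item $(Bl_l(\proj^4),\ \Ol(2H-E)\oplus\Ol(3H-E))$, with $l$ a line and $H$ the pullback of $\Ol_{\proj^4}(1)$;
\item $(\pd\times\pd,\ \Ol(1,2)\oplus\Ol(2,1))$;
\item $(\pd\times\pd,\ \Ol(1,1)\oplus\Ol(2,2))$;
\item $(\proj_\pd(T\pd(-1)\oplus\Ol)\subset\pd\times\pt,\ \Ol(1,1)\oplus\Ol(1,2))$.
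\end{enumerate}
Here $E$ denotes the exceptional divisor.
\end{theorem}

For $\rho_X=2$ the main new point is numerical. The Hilbert polynomial of $X$ has two symmetries, and Le Potier's vanishing theorem provides one extra zero of it. This is enough to determine the second contraction of $X$, without studying rational curves on $Y$. The argument occupies section \ref{proof2} and gives the second theorem.

\begin{theorem}\label{rho2}
Let $(X,Y,\E)$ be a ruled Fano fivefold of index two with $\rho_X=2$. Then either $X\simeq\pu\times Y$, where $Y$ is $\quadr^4$ or a Mukai fourfold of Picard number one, or $X$ is
\begin{enumerate}
\item $\proj_{\proj^4}(\Ol\oplus\Ol(1))$ or $\proj_{\proj^4}(\Ol\oplus\Ol(3))$;
\item $\proj_{\quadr^4}(\Ol\oplus\Ol(2))$;
\item $\proj_{V_d}(\Ol\oplus\Ol(1))$, where $V_d$ is a del Pezzo fourfold of degree $d\le5$;
\item a smooth member of $|2\eta|$ on $\proj_\pt(\Omega_\pt(2)\oplus\Ol)$, where $\eta$ is the tautological class, which misses the section given by the quotient $\Ol$; or
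\item the part of the point-line flag variety in $G(1,4)\times\proj^4$ cut out by two divisors of type $(1,0)$.
\end{enumerate}
\end{theorem}

These are Theorems 1.1 and 1.2 of the arXiv version of \cite{NO}, with three differences. First, the Picard number of the factor $Y'$ is printed there as $2$, its value for $\rho_X=3$. We also give this factor its own name, since it need not be the given base. Second, the ambient space in theorem \ref{rho2} (4) is written there as $\proj_\pt(\Omega_\pt(3)\oplus\Ol(1))$. We have specified the linear system and the meaning of ``general''. Third, the list in \cite{NO} has a sixth case, with $Y$ of index one. Our proof shows that this case is empty, so it recovers the theorem of \cite{Ka} as well.

\section{Background material}\label{back}

We work over $\mathbb C$, and $\proj(\E)$ parametrizes rank one quotients. Pullback signs are omitted when no confusion can arise. We use freely the cone, contraction and base point free theorems, Kodaira vanishing, and the fact that Fano manifolds are rationally connected and simply connected.

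\subsection{Extremal contractions}
The {\sf degree} of a curve on a Fano manifold is its anticanonical degree. The {\sf length} of an extremal ray is the least degree of a rational curve in it. A {\sf $\proj^k$-fibration} is a smooth morphism of projective manifolds whose fibers are $\proj^k$.

\begin{theorem}\label{contr}
Let $\psi:M\to N$ be the contraction of an extremal ray of a Fano manifold.
\begin{itemize}
\item[(a)] If every fiber has dimension one, then $N$ is smooth and $\psi$ is a conic bundle \cite[Theorem 3.1]{An}.
\item[(b)] If every fiber has dimension $k$ and the ray has length $k+1$, then $\psi$ is a $\proj^k$-fibration \cite[Theorem 1.3]{HN}.
\item[(c)] If $-K_M$ is divisible by two and every fiber has dimension at most two, then $N$ is smooth, and $\psi$ is either of fiber type or the blow up of a smooth subvariety of codimension three \cite[Theorem 4.1, Remark 4.12]{AW}, \cite[Theorem B]{ABW}.
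\end{itemize}
\end{theorem}

\subsection{Families of rational curves}
A {\sf family of rational curves} on a projective manifold $M$ is a component $V$ of $\mathrm{RatCurves}^n(M)$, and it is {\sf unsplit} if it is proper. We write $\loc(V)$ for the union of its curves and $\loc(V_x)$ for the union of those through $x$.

\begin{proposition}[{\cite[IV.2.6]{Ko}}]\label{iw}
If $V$ is unsplit and $x\in\loc(V)$, then
$$\dim\loc(V)+\dim\loc(V_x)\ge\dim M-K_M\cdot V-1.$$
\end{proposition}

\begin{theorem}[{\cite[IV.4.16, IV.3.13.3]{Ko}}]\label{quot}
Let $U$ be a $\pu$-bundle over a proper variety, and let $U\to M$ be a surjective morphism which contracts no fiber. Call two points of $M$ equivalent if a chain of images of fibers joins them. Then there is a proper morphism $M^0\to T^0$, defined on a dense open subset of $M$, whose fibers are equivalence classes. Every curve contained in an equivalence class is numerically proportional to the images of the fibers.
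\end{theorem}

\subsection{Fano manifolds and vector bundles}

\begin{theorem}[{\cite{KO}, \cite{Fu}}]\label{ko}
A Fano $m$-fold has index at most $m+1$. It is $\proj^m$ if the index is $m+1$, and $\quadr^m$ if the index is $m$. A Fano fourfold of Picard number one with $-K=3H$ has $H^4\le5$.
\end{theorem}

\begin{theorem}\label{bundles}
Let $\E$ be a rank two vector bundle on a smooth projective fourfold $Y$.
\begin{itemize}
\item[(a)] (Le Potier, \cite[Theorem 7.3.5]{La}) If $\E$ is ample, then $H^i(Y,K_Y\otimes\E)=0$ for $i\ge2$.
\item[(b)] (Bogomolov, \cite[Theorem 7.3.1]{HL}) If $\E$ is slope semistable with respect to an ample divisor $H$, then $(c_1(\E)^2-4c_2(\E))\cdot H^2\le0$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite{VdV}, \cite{El}}]\label{uniform}
A vector bundle on $\pd$ of splitting type $(1,2)$ on every line is $\Ol(1)\oplus\Ol(2)$ or $T\pd$. One of type $(0,0,0)$ on every line is trivial. One of type $(0,0,1)$ on every line is $\Ol^{\oplus2}\oplus\Ol(1)$ or $\Ol\oplus T\pd(-1)$.
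\end{theorem}

\section{Ruled Fano fivefolds: general properties}\label{ruled}

Let $q:M\to N$ be a $\pu$-fibration and put $\sigma=-K_{M/N}$. Let $s_1\ne s_2$ be morphisms from a smooth projective curve $B$ to $M$ with $qs_1=qs_2$. They give sections $B_1,B_2$ of the ruled surface $M\times_NB$, with $B_i^2=\deg s_i^*\sigma$. Since $(B_1-B_2)^2=0$, we have
\begin{equation}\label{two}
\deg s_1^*\sigma+\deg s_2^*\sigma=2B_1\cdot B_2\ge0.
\end{equation}

\begin{definition}
A closed subset of $M$, or an extremal ray of $\cone(M)$, is {\sf negative} if $\sigma$ has negative degree on every curve in it.
\end{definition}

\begin{lemma}\label{negative}
If $F\subset M$ is negative, then only finitely many fibers of $q$ meet $F$ in more than one point. In particular a negative prime divisor is a section of $q$.
\end{lemma}

{\bf Proof.}\quad Otherwise $F\times_NF$ contains a curve which does not lie in the diagonal, and its normalization contradicts (\ref{two}). A negative prime divisor contains no fiber. It is therefore finite and birational over $N$, hence isomorphic to $N$.\qed

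\medskip
A related way of producing sections appears in \cite[Claim 4.1.1]{PSW}.

From now on $(X,Y,\E)$ is a ruled Fano fivefold of index two, $p:X\to Y$ is the projection and $f$ is a fiber of $p$. Write $-K_X=2\xi$. Since $\xi\cdot f=1$, we may twist $\E$ so that $\xi$ is its tautological class. Then $\E$ is ample and $\det\E=-K_Y$, so $Y$ is Fano. We put
$$\tau=-K_{X/Y}=2\xi+p^*K_Y,$$
and negativity on $X$ always refers to $\tau$.

\begin{lemma}\label{Y}
The following hold.
\begin{itemize}
\item[(a)] Rational curves on $Y$ have degree at least two. Hence families of degree at most three are unsplit.
\item[(b)] A birational elementary contraction of $Y$ sends a divisor to a curve or to a point.
\item[(c)] An elementary contraction of $Y$ with fibers of dimension at most one is a $\pu$-fibration.
\end{itemize}
\end{lemma}

{\bf Proof.}\quad An ample rank two bundle on $\pu$ has degree at least two, which gives (a). Let $V$ be a family of curves of minimal degree in an extremal ray. It is unsplit, so $\dim\loc(V)+\dim\loc(V_y)\ge5$ for every $y\in\loc(V)$, by proposition \ref{iw}. This proves (b), and shows that a contraction as in (c) is of fiber type. Such a contraction is a conic bundle by theorem \ref{contr} (a), and it has no singular fiber because $Y$ has no rational curve of degree one.\qed

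\begin{lemma}\label{cover}
Let $\f:X\to Z$ be the contraction of a negative extremal ray $R$, and suppose that its fibers have dimension at most two. Then $Z$ is smooth, and $\f$ is of fiber type or is the blow up of a smooth surface. Moreover $R$ contains an unsplit family of rational curves of $\xi$-degree one whose locus maps onto $Y$.
\end{lemma}

{\bf Proof.}\quad The first assertion is theorem \ref{contr} (c). If $\f$ is of fiber type, then by adjunction its general fiber is $\pu$ or $\pu\times\pu$, and is covered by rational curves of $\xi$-degree one. A family of such curves is unsplit, since $\xi$ is ample.

If $\f$ is a blow up we take the lines in its fibers, and we must show that the exceptional divisor $E$ dominates $Y$. If it does not, then $E=p^{-1}(p(E))$. Choose distinct fibers $F_1,F_2\subset E$ of $\f$ which meet the same fiber of $p$. In the smooth fourfold $E$, the threefold $p^{-1}(p(F_1))$ meets the surface $F_2$ at least in a curve. This contradicts lemma \ref{negative} for $F_1\cup F_2$.\qed

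\section{Recognizing products}\label{recprod}

The last step of the next proof follows \cite[Lemma 1.2.2]{AW2} and \cite[Lemma 4.1]{NO}.

\begin{proposition}\label{product}
Let $q:M\to N$ be a $\pu$-fibration with $M$ Fano. If $\sigma=-K_{M/N}$ is nef, or is numerically trivial on some prime divisor, then $M\simeq\pu\times N$ over $N$.
\end{proposition}

{\bf Proof.}\quad A prime divisor $G$ on which $\sigma$ is numerically trivial contains no fiber, so it maps onto $N$. For a curve $\Gamma\not\subset G$, apply (\ref{two}) to a curve in $\Gamma\times_NG$ dominating $\Gamma$. We get $\sigma\cdot\Gamma\ge0$. So $\sigma$ is nef in both cases, and it defines a contraction $\psi:M\to T$.

For an irreducible curve $B\subset N$ we have $\sigma^2\cdot q^{-1}(B)=0$. Hence $\psi(q^{-1}(B))$ is an irreducible curve, which is the image of each fiber over $B$. Any two points of $N$ lie on such a curve $B$, so $T$ is a curve, and $T\simeq\pu$.

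A general fiber $F$ of $\psi$ is smooth, connected and finite over $N$. Its ramification divisor has class $K_F-q^*K_N=-\sigma_{|F}\equiv0$. Since $N$ is simply connected, $F\simeq N$. Thus $(\psi,q)$ is finite and birational, hence an isomorphism.\qed

\begin{corollary}\label{ray}
Either $X\simeq\pu\times Y$ or $X$ has a negative extremal ray.
\end{corollary}

We shall also use the following standard decomposition (compare \cite[section 3]{NO}).

\begin{lemma}\label{fibprod}
If $q:Y\to W$ is a $\pu$-fibration, then $X\simeq Y\times_WY'$ over $Y$ for some $\pu$-fibration $Y'\to W$. In particular, if $Y=\pu\times W$ then $X\simeq\pu\times Y'$.
\end{lemma}

{\bf Proof.}\quad On each fiber of $q$ the bundle $\E$ is ample of degree two, so it is $\Ol(1)^{\oplus2}$. Over a small analytic open set $U\subset W$ we therefore have $q^{-1}(U)=\pu\times U$ and $\E=\Ol(1)\boxtimes\E_U$, where $\E_U$ is canonical up to a twist. The bundles $\proj(\E_U)$ glue to $Y'$, which is projective because $-K_{Y'/W}$ is relatively ample.\qed

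\section{Proof of theorem \ref{rho3}: structure of the base}\label{base}

In this section $\rho_Y\ge2$, and $\f:X\to Z$ is the contraction of a negative extremal ray $R$. Since $\tau\cdot f=2$, the morphism $p$ is finite on the fibers of $\f$. Put $\oR=p_*R\subset\cone(Y)$. There are two cases, according to whether or not some prime divisor of $Y$ has all its curves in $\oR$.

\begin{proposition}\label{divisor}
Suppose that all the curves of a prime divisor $G\subset Y$ lie in $\oR$. Then either $\pu$ is a factor of $X$, or $(X,Y,\E)$ is as in case (1) of theorem \ref{rho3}.
\end{proposition}

{\bf Proof.}\quad As in \cite{BCW}, choose an extremal ray $\theta$ of $Y$ with $G\cdot\theta>0$, and let $q:Y\to W$ be its contraction. If $\theta=\oR$, then $G$ cuts a general complete intersection surface in a curve of positive square which is contracted by the nonconstant map $q$. This contradicts the Hodge index theorem. Hence $q$ is finite on $G$. As $G$ is $q$-ample, the fibers of $q$ have dimension at most one. So $q$ is a $\pu$-fibration by lemma \ref{Y}, and $\rho_W=1$ because $G$ maps onto $W$.

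Write $X=Y\times_WY'$ as in lemma \ref{fibprod}. Then $\tau$ is the pullback of $-K_{Y'/W}$, and $\sigma=-K_{Y/W}$ pulls back to $-K_{X/Y'}$. We claim that $\sigma\cdot R\le0$. Pull back $X\to Y'$ to the normalization of a rational curve $C$ in $R$. We obtain a Hirzebruch surface in which $C$ defines a section of square $\sigma\cdot C$. A section of positive square is numerically the sum of a minimal section and a positive number of fibers. By extremality $R$ would then contain a fiber of $X\to Y'$. But $\tau$ is trivial on such a fiber, so the claim holds.

If $\sigma\cdot R=0$, then $\sigma$ is numerically trivial on $G$. So $Y=\pu\times W$ by proposition \ref{product}, and $X\simeq\pu\times Y'$.

If $\sigma\cdot R<0$, then $G$ is a section of $q$ by lemma \ref{negative}. Its normal bundle is $\sigma_{|G}$, so $G\cdot\oR<0$ and all curves in $\oR$ lie in $G$. By lemma \ref{cover}, some fiber of $\f$ must contain an irreducible threefold $F$. The image of $F$ in $Y$ is $G$. Its image $G'$ in $Y'$ is a negative prime divisor, hence also a section. Thus $F=G\times_WG'\simeq W$, and
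$$-K_W=\xi_{|F}+\xi_{|F}+(-\sigma)_{|F}+(-\tau)_{|F}$$
is a sum of four ample divisors. By theorem \ref{ko}, $W\simeq\pt$ and each summand is $\Ol(1)$. So $G$ and $G'$ have normal bundle $\Ol(-1)$. Since extensions of line bundles on $\pt$ split, $Y\simeq Y'\simeq\proj_\pt(\Ol\oplus\Ol(1))=Bl_o(\proj^4)$. Finally $\E$ is the twist of $\Ol\oplus\Ol(H)$ with determinant $-K_Y=5H+2E$.\qed

\begin{proposition}\label{planes}
Suppose that no prime divisor of $Y$ has all its curves in $\oR$. Then $Y=\proj_S(\V)$ for a rank three vector bundle $\V$ on a smooth rational surface $S$.
\end{proposition}

Step 2 below is a special case of the main theorem of \cite{BCD}, and the use of the Brauer group in step 3 is as in \cite[section 2]{NO}. We give the arguments in full.

\medskip
{\bf Proof.}\quad {\bf Step 1.} {\em $Y$ is generically fibered in planes.}
Apply theorem \ref{quot} to the images in $Y$ of the curves of lemma \ref{cover}, and let $\Sigma$ be a general fiber of the resulting morphism $Y^0\to T^0$. All curves of $\Sigma$ lie in $\oR$, so $\dim\Sigma\le2$ by our assumptions. By adjunction and lemma \ref{Y} (a), $\Sigma$ is $\pu$, $\pu\times\pu$ or $\pd$. In the first two cases $\E$ is $\Ol(1)^{\oplus2}$ on every ruling, so $\E_{|\Sigma}$ is a twist of the trivial bundle and $\tau$ is nef on $p^{-1}(\Sigma)$. But $p^{-1}(\Sigma)$ contains a curve of $R$. Hence $\Sigma\simeq\pd$.

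The lines of $\Sigma$ are free of degree three, so they belong to an unsplit family $V$ with $\loc(V)=Y$. For every $y\in Y$ the set $\loc(V_y)$ has dimension at least two by proposition \ref{iw}, and its curves lie in $\oR$ by theorem \ref{quot}.

\smallskip
{\bf Step 2.} {\em $\oR$ is extremal.}
Shrink $T^0$ and embed it in a projective space. Let $L$ be the class of the linear system which defines the resulting rational map on $Y$. Since $L\cdot\oR=0$, some extremal ray $\theta$ has $L\cdot\theta\le0$. A curve which meets $Y^0$ and is not in a fiber has positive $L$-degree. So if a curve of $\theta$ meets $Y^0$, then $\theta=\oR$.

Otherwise $\theta\ne\oR$, and by lemma \ref{Y} (b) the contraction of $\theta$ sends a divisor $E$, disjoint from $Y^0$, to a curve or a point. Since $E\cdot V=0$, we have $\loc(V_y)\subset E$ for $y\in E$. This is impossible, because the contraction is finite on $\loc(V_y)$.

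\smallskip
{\bf Step 3.} {\em The contraction $\pi:Y\to S$ of $\oR$ is a projective bundle.}
The morphism $\pi$ contracts the planes $\Sigma$, and by assumption it has no fiber of dimension greater than two. So $S$ is a surface, $\pi$ is equidimensional, and its general fiber is $\Sigma$.

Let $B\subset S$ be a general hyperplane section. Then $B$ and $Y_B=\pi^{-1}(B)$ are smooth. Any two points of a fiber of $Y_B\to B$ lie on a limit of lines, and this limit is irreducible by lemma \ref{Y} (a). A component of the fiber is a divisor of $Y_B$ of degree zero on the limit, so it contains the limit as soon as it meets it. Hence all the fibers are irreducible. By Tsen's theorem some divisor $A$ on $Y_B$ restricts to $\Ol(1)$ on the generic fiber. Then $(K_Y)_{|Y_B}+3A$ is linearly equivalent to a divisor supported on fibers. Therefore every curve in a fiber over $B$ has degree divisible by three.

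If $\oR$ contained a rational curve of degree two, its deformations would cover at least a divisor, by proposition \ref{iw}. One of them would then lie over $B$, a contradiction. So $\oR$ has length three, and $\pi$ is a $\pd$-fibration by theorem \ref{contr} (b). The smooth surface $S$ is rationally connected, hence rational. Its Brauer group vanishes, so $Y=\proj_S(\V)$.\qed

\section{Proof of theorem \ref{rho3}}\label{proof3}

If $X\simeq\pu\times Y'$, then $Y'$ is a Fano fourfold of even index with $\rho_{Y'}=\rho_X-1\ge2$, so its index is two by theorem \ref{ko}. Assume now that $\pu$ is not a factor of $X$ and that we are not in case (1). By corollary \ref{ray} and propositions \ref{divisor} and \ref{planes}, there is a projective bundle $\pi:Y=\proj_S(\V)\to S$ over a smooth rational surface. Let $\eta$ be its tautological class.

\medskip
{\bf The base.}\quad Let $\Gamma\subset S$ be a smooth rational curve, on which $\V$ has splitting type $v_1\le v_2\le v_3$. Lemma \ref{Y} (a), applied to the section over $\Gamma$ given by the quotient $\Ol(v_1)$, says that
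$$-K_S\cdot\Gamma\ge2+(v_2-v_1)+(v_3-v_1).$$
In particular $\Gamma^2\ge0$, so $S$ is $\pu\times\pu$ or $\pd$. In the first case $v_1=v_2=v_3$ on all rulings, so $\V$ is a twist of the trivial bundle. Then $\pu$ is a factor of $Y$, and hence of $X$ by lemma \ref{fibprod}.

Thus $S=\pd$. We twist $\V$ so that $0\le\deg\V\le2$. By the inequality, $\V$ has type $(0,0,0)$ on all lines or type $(0,0,1)$ on all lines. By theorem \ref{uniform} it is one of
$$\Ol^{\oplus3},\qquad\Ol^{\oplus2}\oplus\Ol(1),\qquad\Ol\oplus T\pd(-1).$$
In each case a trivial summand gives a section $J\simeq\pd$ of $\pi$ with $\eta_{|J}=0$.

\medskip
{\bf The bundle.}\quad On a fiber of $\pi$ the bundle $\E$ is ample of degree three, so it is $T\pd$ or $\Ol(1)\oplus\Ol(2)$ by theorem \ref{uniform}. These have different second Chern classes, so the same one occurs on every fiber. Suppose it is $T\pd$. This bundle is simple, so $\E\simeq T_{Y/S}\otimes\pi^*L$ for a line bundle $L$. Taking determinants gives $2L=-K_\pd$, which is absurd.

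So $\E$ is $\Ol(1)\oplus\Ol(2)$ on every fiber, and $\pi_*\E(-2\eta)$ is a line bundle. With $h=\pi^*\Ol(1)$ we obtain an exact sequence
$$0\to\Ol(2\eta+ih)\to\E\to\Ol(\eta+jh)\to0,\qquad i+j=3-\deg\V.$$
It splits on $J\simeq\pd$, so ampleness gives $i,j\ge1$. Hence either $\V$ is trivial and $\{i,j\}=\{1,2\}$, or $\deg\V=1$ and $i=j=1$. In all cases the group of extensions $H^1(\pd,\V(i-j))$ vanishes, and the sequence splits.

The trivial $\V$ gives the pairs (3) and (4). The second $\V$ gives (2), with $\eta=H$ and $h=H-E$. The third gives (5).

\medskip
{\bf The fivefold.}\quad In cases (3) and (4), $X$ is $\proj(\Ol(1,0)\oplus\Ol(0,1))$ or $\proj(\Ol\oplus\Ol(1,1))$ over $\pd\times\pd$. These are the usual models of the blown up join of two planes and of the blown up cone.

In cases (2) and (5), $X=\proj_Y(\Ol\oplus\Ol(\eta))$, and we use the identity $\proj_{\proj^k}(\Ol\oplus\Ol(1))=Bl_o(\proj^{k+1})$. In case (2) it gives $X=Bl_l(\proj^4)\times_{\proj^4}Bl_o(\proj^5)$. This is the blow up of $Bl_o(\proj^5)$ along the preimage of $l$, which is the strict transform of a plane through $o$. In case (5), $Y\subset\pd\times\pt$ has equation $x_0y_0+x_1y_1+x_2y_2=0$, and $X$ has the same equation in $\pd\times Bl_o(\proj^4)$. In $\pd\times\proj^4$ this equation defines a general divisor of type $(1,1)$, and $X$ is its blow up along $\pd\times\{o\}$.\qed

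\section{Proof of theorem \ref{rho2}}\label{proof2}

Let $H$ be the ample generator of $\pic(Y)$ and write $-K_Y=rH$. If $X\simeq\pu\times Y$ then $r$ is even, so $Y$ is $\quadr^4$ or a Mukai fourfold. By corollary \ref{ray} we may therefore assume that the second extremal ray $R$ of $X$ is negative. Let $\f:X\to Z$ be its contraction.

The idea of testing Bogomolov's inequality on a large fiber is taken from \cite[section 4]{Ka}.

\begin{proposition}\label{split}
If $\f$ has a fiber of dimension at least three, then $X$ is as in case (1), (2) or (3) of theorem \ref{rho2}.
\end{proposition}

{\bf Proof.}\quad Let $\varepsilon>0$ be the number for which $\tau+\varepsilon H$ vanishes on $R$. This class is nef. Put $\Delta=c_1(\E)^2-4c_2(\E)$, so that $\tau^2=p^*\Delta$. If $F$ is a threefold in a fiber of $\f$, then $\tau^2\cdot H\cdot F=\varepsilon^2H^3\cdot F$. Since $p_*F$ is a positive multiple of $H$, we get $\Delta\cdot H^2=\varepsilon^2H^4>0$.

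By theorem \ref{bundles} (b), $\E$ has a saturated subsheaf $\Ol(jH)$ with $k=2j-r>0$. The zero scheme $T$ of the corresponding section of $\E(-jH)$ is empty or has codimension two, and
$$4\,T\cdot H^2=(k^2H^2-\Delta)\cdot H^2=(k^2-\varepsilon^2)H^4.$$
The quotient $\E/\Ol(jH)$ lifts any curve disjoint from $T$ to a curve on which $\tau=-kH$. Nefness of $\tau+\varepsilon H$ gives $k\le\varepsilon$, and so $T$ is empty. By Kodaira vanishing $\E\simeq\Ol(jH)\oplus\Ol((r-j)H)$, where $j>r-j>0$. Theorem \ref{ko} now gives the list.\qed

\medskip
From now on the fibers of $\f$ have dimension at most two, so lemma \ref{cover} applies. Let $C$ be a curve of the family given there, so that $\xi\cdot C=1$, and put
$$a=H\cdot C,\qquad n=-\tau\cdot C=ar-2\ge1,\qquad D=a\xi-H.$$
Then $D$ is the pullback of the ample generator of $\pic(Z)$. We give a divisor $M$ on $X$ the coordinates
$$x=M\cdot C,\qquad y=M\cdot(C+nf).$$
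Thus $\xi=(1,n+1)$, $\tau=(-n,n)$, $H=(a,a)$ and $D=(0,an)$. By Riemann--Roch,
$$P(x,y)=P(M):=\chi(X,M-\xi)$$
is a polynomial of degree five. Its first symmetry below, and the linear factors forced by a fibration, are basic in the theory of Hilbert curves \cite{BLS}. The second symmetry is the one used in \cite{OSWW} to characterize flag manifolds.

\begin{lemma}\label{hilbert}
Put $u=(y-x)^2$ and $v=xy$. There are polynomials $g_0$ and $g_1$, of degrees at most two and one, such that
$$P=(y-x)\bigl(g_0(u)+v\,g_1(u,v)\bigr).$$
Moreover $P(-n,n)=0$.
\end{lemma}

{\bf Proof.}\quad Serre duality gives $P(-M)=-P(M)$. Relative duality for $p$ gives $P(M-(M\cdot f)\tau)=-P(M)$, that is, $P(y,x)=-P(x,y)$. So $P/(y-x)$ is an even symmetric polynomial of degree four, hence a quadratic polynomial in $u$ and $v$.

Next, $P(\tau)=\chi(Y,K_Y\otimes\E)$. Since $\E$ has rank two and determinant $-K_Y$, we have $K_Y\otimes\E\simeq\E^\vee$. Serre duality then gives $h^i(K_Y\otimes\E)=h^{4-i}(K_Y\otimes\E)$. By theorem \ref{bundles} (a) all these numbers vanish.\qed

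\begin{proposition}\label{nobir}
The contraction $\f$ is of fiber type.
\end{proposition}

{\bf Proof.}\quad Otherwise $\f$ is the blow up of a smooth surface, $C$ is a line in a fiber, and the exceptional divisor $E$ dominates $Y$. Put $\alpha=E\cdot f\ge1$ and $b=n\alpha$, so that $E=(-1,b-1)$.

\smallskip
{\bf Step 1.} {\em The cases $n=1$, $\alpha\le2$ do not occur.}
For $n=1$, the ramification divisor of $E\to Y$ has class $(E-\tau)_{|E}=\frac{\alpha-2}{a}D_{|E}$. This is not effective if $\alpha=1$. If $\alpha=2$ it is zero, and $E$ is a connected \'etale double cover of the simply connected $Y$. Both are impossible. In particular $b\ge2$.

\smallskip
{\bf Step 2.} {\em Computation of $P$.}
If $M\cdot C=0$, then $M-\xi$ is $\Ol(-1)$ on the fibers of the $\pd$-bundle $E\to\f(E)$. So $P(M)-P(M-E)=\chi(E,M-\xi)=0$. In coordinates, $P(0,z+b)=P(1,z+1)$ identically in $z$, that is,
$$(z+b)\,g_0((z+b)^2)=z\bigl(g_0(z^2)+(z+1)\,g_1(z^2,z+1)\bigr).$$
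As $D^5>0$, the polynomial $g_0$ has degree two. For the rest of this proof we rescale $P$ to make $g_0$ monic. Setting $z=0$ shows that $g_0(u)=(u-b^2)(u-c)$ for some $c$, and the identity becomes
$$(z+1)\,g_1(z^2,z+1)=b(z+b)(5z^2+5bz+2b^2-3c).$$
Setting $z=-1$ determines $c$, and then $g_1(z^2,z+1)=5b(z+b)(z+b-1)$. Explicitly,
\begin{equation}\label{c}
3c=2b^2-5b+5,\qquad g_1=5b\bigl(u+(2b-1)v+b^2-3b+1\bigr).
\end{equation}
Now substitute $u=4n^2$, $v=-n^2$ and $b=n\alpha$ in $3(g_0+vg_1)/n^2$. The equation $P(-n,n)=0$ becomes $\Phi=0$, where
$$\Phi=2n^2\alpha^4+48n^2-20+5\alpha\bigl[(3n^2+1)\,\alpha(2n^2+1-n\alpha)-15n^3+n\bigr].$$

\smallskip
{\bf Step 3.} {\em $\Phi\neq0$.}
For $n=1$ we have $\Phi=2(\alpha-1)(\alpha-2)(\alpha^2-7\alpha+7)$, which has no integer root $\alpha\ge3$.

Let $n\ge2$. We claim that $\alpha\le n+1$. Write $\xi+E=\beta D$ with $\beta$ an integer, so that $\alpha+1=a\beta$. If $\alpha>n+1$, then $\beta\ge2$, because $a\le n+2$. By Kodaira vanishing,
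$$\chi(D-\xi)=h^0(D-\xi)=h^0(E-(\beta-1)D)=0,$$
so $g_0(a^2n^2)=0$. We cannot have $a=\alpha$, since $a$ divides $\alpha+1$ and $\alpha>1$. Hence $c=a^2n^2$, and (\ref{c}) shows that $n^2$ divides $5(b-1)$. As $n$ divides $b$, it follows that $n^2$ divides $5$. This contradiction proves the claim.

For $n=2$ and $\alpha=1,2,3$ we find $\Phi=45,420,805$. For $n\ge3$ and $1\le\alpha\le n+1$, concavity gives
$$\alpha(2n^2+1-n\alpha)\ge\min(2n^2-n+1,\ n^3+1)\ge5n.$$
So the bracket in $\Phi$ is positive, and $\Phi>0$.\qed

\begin{proposition}\label{target}
We have $a=1$ and $r=3$. The degree $d=H^4$ is $4$ or $5$, and $Z\simeq\proj^{d-1}$.
\end{proposition}

{\bf Proof.}\quad For $t\ge0$ the divisor $tD-\xi$ has no higher cohomology, by Kodaira vanishing. It has no sections either, since the curves in $R$ cover $X$. Hence $g_0=0$, and lemma \ref{hilbert} gives
$$g_1=\lambda(u-4n^2)+\mu(v+n^2)$$
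for some constants $\lambda,\mu$. With $z=n(1+at)$ we obtain
$$\chi(Z,tD)=P(1,z+1)=z(z+1)\,m(z),\qquad m(z)=\lambda(z^2-4n^2)+\mu(z+1+n^2).$$
Write $-K_Z=sD$ and $k=as-2$. By Serre duality on $Z$, this polynomial is invariant up to the sign $(-1)^{\dim Z}$ under $z\mapsto-nk-z$. We claim that $n=1$ and $k\in\{2,3\}$.

If $\lambda=0$, the roots are $0$, $-1$ and $-1-n^2$. Their symmetry forces $n=1$ and $k=2$.

If $\lambda\ne0$, the four roots form two pairs, each with sum $-nk$. Note that
\begin{equation}\label{square}
m(-1-n^2)=\lambda(n^2-1)^2.
\end{equation}
Suppose that $0$ and $-1$ form a pair. Then $n=k=1$, so by (\ref{square}) the other pair is $-2,1$. But $z=1$ corresponds to $t=0$, and $\chi(\Ol_Z)=1$. Hence the roots of $m$ are $-nk$ and $1-nk$, and (\ref{square}) reads
$$(n^2+1-nk)(n^2+2-nk)=(n^2-1)^2.$$
A product of two consecutive integers is a square only if it is zero, and the claim follows.

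Now $a$ divides both $ar=3$ and $as\in\{4,5\}$, so $a=1$ and $r=3$. With $v=(t+1)(t+2)$ we have
$$\chi(Y,tH)=P(t+1,t+2)=v\bigl(\mu(v+1)-3\lambda\bigr).$$
The leading coefficient gives $\mu=d/24$, and the value $1$ at $t=0$ gives $\lambda=(d-4)/24$. Therefore
$$\chi(Z,tD)=\tfrac1{24}(t+1)(t+2)(t+3)\bigl((d-4)t+4\bigr).$$
This shows that $d\ge4$, while $d\le5$ by theorem \ref{ko}. For both values the formula gives $\dim Z=d-1$ and $s=d$. Hence $Z\simeq\proj^{d-1}$, again by theorem \ref{ko}.\qed

\medskip
{\bf End of the proof of theorem \ref{rho2}.}\quad As in \cite{NO} and \cite{Ka}, we conclude by mapping $Y$ to a Grassmannian. The morphism $\f:X\to\proj^{d-1}$ is given by sections of $D=\xi-H$, so $\E(-H)$ is generated by $d$ sections. They define a morphism $\kappa:Y\to G(1,d-1)$, and $X$ is the pullback under $\kappa$ of the point-line flag variety. Since $\kappa^*\Ol(1)=\det\E(-H)=H$, the morphism $\kappa$ is finite.

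\smallskip
{\bf Case $d=4$.}\quad Here $\kappa$ is a double cover of the quadric $G(1,3)$. By the Hurwitz formula it has equation $w^2=\delta$, with $\delta$ a section of $\Ol(2)$. The flag variety is $\proj_\pt(\Omega_\pt(2))$, and its tautological class is the Pl\"ucker class. So $X$ is the divisor $w^2=\delta$ in $\proj_\pt(\Omega_\pt(2)\oplus\Ol)$, where $w$ is the coordinate of the summand $\Ol$. This is case (4).

\smallskip
{\bf Case $d=5$.}\quad Since $G(1,4)$ contains no linear $\proj^4$, the morphism $\kappa$ is birational onto a fourfold of degree five. The formula for $\chi(Y,tH)$ gives $h^0(H)=8$, so $\kappa(Y)$ lies in two distinct hyperplane sections of $G(1,4)\subset\proj^9$. These are prime divisors, because $\Ol(1)$ generates the Picard group. Their intersection $Y_0$ is thus a Gorenstein scheme of pure dimension four and degree five, so it is reduced and equal to $\kappa(Y)$. The normalization $\kappa:Y\to Y_0$ satisfies $K_Y=-3H=\kappa^*K_{Y_0}$. Hence its conductor is trivial and $Y\simeq Y_0$. This is case (5).\qed

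\end{document}
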